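\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bW}{\langle\!\langle W|}
\newcommand{\kV}{|V\rangle\!\rangle}
\newcommand{\DD}{\mathbb D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
{\LARGE\sffamily The dissipative exclusion process at all orders:\\[1ex]
Lee--Yang property, density large deviations and spectral gap}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the symmetric exclusion process with creation and annihilation of pairs, coupled to two reservoirs (DiSSEP). Its stationary correlations had been written out up to three points. We give a product formula that covers all orders at every size, and we prove that the stationary state has the Lee--Yang property.

In the limit of weak dissipation we prove a large deviation principle for the stationary density profile, with an explicit non-local rate function. It holds for all reservoir densities in $(0,1)$, for any dissipation strength, and for strong or weak contact with the reservoirs. The associated free energy is analytic and generates the limits of all density cumulants.

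We also prove, for every size and all rates, the description of the spectral gap conjectured by Crampe, Ragoucy, Rittenberg and Vanicat.
\end{abstract}

\section*{Introduction}

Out of equilibrium, the role of the free energy is played by the large deviation functional of the density profile. For the open symmetric simple exclusion process (SSEP) this functional is non-local and was computed by Derrida, Lebowitz and Speer \cite{DLS}; see also \cite{BDGJL}. Their formula was extended to a weak asymmetry \cite{ED} and to weak contact with the reservoirs \cite{DHS,BEL}. These models conserve particles in the bulk. For reaction-diffusion models, a static large deviation principle was proved on the torus, with a rate function defined through a dynamical variational problem \cite{FLT}. In the non-reversible case an expansion around the typical profile is known \cite{BJ}, and a closed form was recently found for a reaction acting at a single site \cite{LS}.

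The DiSSEP is an integrable model with reactions on every bond, introduced in \cite{CRV} and studied in \cite{CRRV} (see also \cite{Van}). The main result of \cite{CRRV} evaluates every ordered monomial of its matrix product algebra. An $n$-point function is then a sum of $2^n$ monomials, and the connected functions were obtained for $n\le3$. The behaviour at large size cannot be read off from this description, because the terms have varying signs and the connected functions result from large cancellations.

Here we determine the whole stationary state at the large deviation scale. The rate function is given by formula \eqref{I}, in terms of one auxiliary profile. Its closest relatives are the functionals of \cite{DLS} and \cite{ED}; the second also comes from an algebra with deformation parameter $1-O(1/L)$.

Our proof starts from the microscopic model. For an open set of parameters the relevant terms of the matrix product expansion are positive, and Laplace's method applies. A Lee--Yang theorem then carries the result to all parameters by analytic continuation, following the principle of \cite{YL}. This theorem is a non-equilibrium counterpart of those for Heisenberg ferromagnets \cite{Asano,SF}. We obtain it by adapting the method used for the SSEP in \cite{BBL}.

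Section \ref{s:model} recalls the model and what we need from \cite{CRRV}. Section \ref{s:finite} contains the product formula and the Lee--Yang theorem. The large deviation principle is stated and proved in section \ref{s:thermo}, and compared with macroscopic fluctuation theory in section \ref{s:mft}. Section \ref{s:gap}, which is independent of sections \ref{s:finite}--\ref{s:mft}, treats the spectral gap. Section \ref{s:concl} lists what remains open.

\section{The model and its matrix product state}\label{s:model}

\subsection{Description of the model}

Each site $i=1,\dots,L$, with $L\ge2$, has an occupation number $n_i\in\{0,1\}$. On each bond, $01\leftrightarrow10$ occurs at rate $1$ and $00\leftrightarrow11$ at rate $\lambda^2$. The injection and extraction rates are $\alpha,\gamma$ at site $1$ and $\delta,\beta$ at site $L$. We use the spins $s_i=1-2n_i$ and set
\[
\tau_a=\alpha+\gamma,\qquad \tau_b=\beta+\delta,\qquad
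m_a=\frac{\gamma-\alpha}{\tau_a},\qquad m_b=\frac{\beta-\delta}{\tau_b}.
\]
The reservoir densities are $(1-m_a)/2$ and $(1-m_b)/2$. We assume $\lambda,\tau_a,\tau_b>0$. The dynamics then consists of three kinds of moves:
\begin{itemize}
\item the swap $(s_i,s_{i+1})\to(s_{i+1},s_i)$, at rate $1$;
\item the signed swap $(s_i,s_{i+1})\to(-s_{i+1},-s_i)$, at rate $\lambda^2$;
\item the replacement of $s_1$ by an independent spin of mean $m_a$, at rate $\tau_a$, and of $s_L$ by one of mean $m_b$, at rate $\tau_b$.
\end{itemize}
The process converges to a unique stationary state, whose averages we write $\langle\cdot\rangle$. This state is encoded in the polynomial
\begin{equation}
Z_L(u_1,\dots,u_L)=\Big\langle\prod_{i=1}^L(1+u_is_i)\Big\rangle .
\end{equation}
In particular, the probability of a configuration $s$ is $2^{-L}Z_L(s_1,\dots,s_L)$.

\subsection{Matrix product form}

Define
\begin{equation}\label{param}
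\phi=\frac{1-\lambda}{1+\lambda},\quad a=\frac{2\lambda-\tau_a}{2\lambda+\tau_a},\quad b=\frac{2\lambda-\tau_b}{2\lambda+\tau_b},\quad c=\frac{1-a}2\,m_a,\quad d=\frac{1-b}2\,m_b .
\end{equation}
We use the following result of \cite{CRV,CRRV}. With the normalisation $\bW G_2^L\kV=1$,
\begin{equation}\label{mpa}
Z_L(u)=\bW\prod_{i=1}^L\big(G_2+u_i(G_1+G_3)\big)\kV ,
\end{equation}
where the factors are ordered from left to right and
\begin{equation}\label{alg}
G_1G_3=G_3G_1,\quad G_2G_1=\phi G_1G_2,\quad G_3G_2=\phi G_2G_3,\quad \bW(G_1-aG_3-cG_2)=0 .
\end{equation}
For $p+q+r=L$, the monomial $\Omega(p,q,r)=\bW G_1^pG_2^qG_3^r\kV$ equals
\begin{equation}\label{word}
\Omega(p,q,r)=\frac{\prod_{l=0}^{p-1}(c\phi^{p-1-l}+ad\phi^{q+r+l})\ \prod_{l=0}^{r-1}(d\phi^{r-1-l}+bc\phi^{q+p+l})}{\prod_{l=q}^{L-1}(1-ab\phi^{2l})}.
\end{equation}
No denominator vanishes, since $|a|,|b|,|\phi|<1$. For $p+q+r=L-1$, formula \eqref{word} gives
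\begin{equation}\label{ratio}
\begin{aligned}
\Omega(p+1,q,r)&=\frac{c\phi^p+ad\phi^{L-1-p}}{1-ab\phi^{2q}}\ \Omega(p,q+1,r),\\
\Omega(p,q,r+1)&=\frac{d\phi^r+bc\phi^{L-1-r}}{1-ab\phi^{2q}}\ \Omega(p,q+1,r).
\end{aligned}
\end{equation}

\section{Stationary state at finite size}\label{s:finite}

\subsection{Correlation functions of any order}

The correlations factorise completely if each spin is shifted by an amount that depends on its rank. \emph{For $\lambda\ne1$ and any sites $x_1<\dots<x_n$,}
\begin{equation}\label{prod}
\Big\langle\prod_{j=1}^n\big(s_{x_j}-c\,\phi^{x_j-2j+1}\big)\Big\rangle
=\prod_{j=1}^n\frac{\phi^{L-x_j}\,\big(1+a\phi^{2(x_j-j)}\big)\big(d+bc\,\phi^{L-2j+1}\big)}{1-ab\,\phi^{2(L-j)}} .
\end{equation}
The $2^L$ observables on the left are triangular with respect to the monomials in the spins. They therefore form a basis, and \eqref{prod} determines the stationary state. A product formula of this kind is known for the SSEP, where the shift is constant \cite{DLS2,FGK}. At $\lambda=1$ the state is a product measure \cite{CRRV}.

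\paragraph{Proof of formula \eqref{prod}.}
Say that $\langle\Phi|$ has type $(a',c')$ if $\langle\Phi|(G_1-a'G_3-c'G_2)=0$. By \eqref{alg}, $\langle\Phi|G_2$ then has type $(a'\phi^2,c'\phi)$ and $\langle\Phi|G_3$ has type $(a',c'/\phi)$. Moreover
\[
\langle\Phi|(G_1+G_3-c'G_2)=(1+a')\langle\Phi|G_3 .
\]
The left side of \eqref{prod} is the word with $G_1+G_3-c\phi^{x_j-2j+1}G_2$ at each site $x_j$ and $G_2$ elsewhere. Read it from the left. On reaching $x_j$, the vector $\bW$ has been multiplied by $x_j-j$ factors $G_2$ and $j-1$ factors $G_3$. Its type is $(a\phi^{2(x_j-j)},c\phi^{x_j-2j+1})$, so the factor at $x_j$ becomes $(1+a\phi^{2(x_j-j)})G_3$.

Moving the $j$-th $G_3$ to the right of all the $G_2$ produces $\phi^{L-x_j-n+j}$. What remains is
\[
\Omega(0,L-n,n)=\prod_{j=1}^n\frac{\phi^{j-1}(d+bc\phi^{L-2j+1})}{1-ab\phi^{2(L-j)}} .
\]
Since $\sum_j(2j-1-n)=0$, the result follows. \hfill$\square$

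\subsection{Zeros of the generating function}

Let $\DD$ be the open unit disc. \emph{For every size and all rates,}
\begin{equation}\label{LY}
Z_L(u)\neq0\qquad\text{for all }u\in\DD^L .
\end{equation}
Equivalently, $\langle\prod_iz_i^{n_i}\rangle\ne0$ whenever all the fugacities $z_i=(1-u_i)/(1+u_i)$ have positive real part.

\paragraph{Proof of \eqref{LY}.}
Call a probability measure stable if its polynomial $Z$ has no zero in $\DD^L$. The uniform measure is stable, since $Z=1$. Limits of stable measures are stable by Hurwitz's theorem, because $Z(0)=1$. By the Trotter formula, it is enough to show that each move, run alone for a finite time, preserves stability. The operator $T$ of a move satisfies $T^2=1$ or $T^2=T$, so it generates operators $\theta+(1-\theta)T$ with $0<\theta\le1$. Below, the variables not displayed are fixed in $\DD$.

For the left reservoir, $Z(u_1)$ becomes
\[
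\big(1+(1-\theta)m_au_1\big)\ Z\Big(\frac{\theta u_1}{1+(1-\theta)m_au_1}\Big).
\]
As $|m_a|\le1$, the prefactor is non-zero and the argument lies in $\DD$. The right reservoir is treated in the same way.

For a swap, $Z(u,v)$ becomes $\theta Z(u,v)+(1-\theta)Z(v,u)$. This is the partial symmetrisation of \cite{BBL}, for which we include a proof. If $u=v$ there is nothing to show. Otherwise, choose an automorphism $\chi$ of $\DD$ and $t\in(0,1)$ with $\chi(t)=u$ and $\chi(-t)=v$. Let $e(z)$ be the denominator of the M\"obius map $\chi$. Since $Z$ is affine in each variable,
\[
P(z)=e(z)\,e(-z)\,Z\big(\chi(z),\chi(-z)\big)
\]
is a polynomial of degree at most two, and it has no zero in $\DD$. Thus $P(z)=P(0)(1-\zeta_1z)(1-\zeta_2z)$ with $|\zeta_j|\le1$, and
\[
\frac{Z(u,v)}{Z(v,u)}=\frac{P(t)}{P(-t)}=\frac{1-\zeta_1t}{1+\zeta_1t}\cdot\frac{1-\zeta_2t}{1+\zeta_2t}.
\]
Both factors have positive real part, so the ratio is not a negative real number. Hence no convex combination of $Z(u,v)$ and $Z(v,u)$ vanishes.

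For a signed swap, $Z(u,v)$ becomes $\theta Z(u,v)+(1-\theta)Z(-v,-u)$. Apply the previous case to the polynomial $Z(u,-v)$. \hfill$\square$

\medskip
Write $\|u\|=\max_i|u_i|$. The polynomial $z\mapsto Z_L(zu/\|u\|)$ has degree at most $L$, equals $1$ at the origin and has no zero in $\DD$. Factorising it, we find
\begin{equation}\label{bound}
\frac1L\,|\ln Z_L(u)|\le-\ln(1-\|u\|),\qquad u\in\DD^L ,
\end{equation}
uniformly in the size and in the rates.

\section{Thermodynamic limit}\label{s:thermo}

\subsection{Scaling of the parameters}

Diffusion and reaction compete when $\lambda$ is of order $1/L$. We fix $m_a,m_b\in(-1,1)$, set $m_*=\max(|m_a|,|m_b|)$, and let $L\to\infty$ with
\begin{equation}\label{scal}
2L\lambda\to k\in(0,\infty),\qquad \frac1{L\tau_a}\to\ell_a,\qquad \frac1{L\tau_b}\to\ell_b,\qquad \ell_a,\ell_b\in[0,\infty).
\end{equation}
The scaling of \cite{CRRV} is $k=2\lambda_0$ and $\ell_a=\ell_b=0$. Positive values of $\ell_a,\ell_b$ describe weak contacts. We have $\phi^L\to e^{-k}$, $a\to(k\ell_a-1)/(k\ell_a+1)$, and similarly for $b$. In macroscopic formulas, $a,b,c,d$ denote the limiting values.

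To a function $F$ on $[0,1]$ we associate
\[
A=\tfrac12(F-F'/k),\qquad B=\tfrac12(F+F'/k).
\]
The boundary conditions used throughout are
\begin{equation}\label{bc}
F(0)-\ell_aF'(0)=m_a,\qquad F(1)+\ell_bF'(1)=m_b .
\end{equation}
They are equivalent to $A(0)-aB(0)=c$ and $B(1)-bA(1)=d$. The typical spin profile $\bar F$ solves $\bar F''=k^2\bar F$ with \eqref{bc}. The corresponding product $\bar A\bar B$ does not depend on $x$.

\subsection{Large deviations of the density}

Introduce
\begin{equation}\label{K}
K(F,F')=\frac{A\ln|A|+B\ln|B|}{A+B},\qquad \Pi(F,F')=\frac{\partial K}{\partial F'}=\frac{\ln|B/A|}{2kF}.
\end{equation}
Both are analytic in each open quadrant of the $(A,B)$ plane, the singularity at $A+B=0$ being removable. If $\bar A\bar B\ne0$, set
\begin{equation}\label{cK}
\begin{aligned}
\cK[F]={}&\int_0^1\big(K(F,F')-K(\bar F,\bar F')\big)\,dx\\
&+\int_{\bar F(0)}^{F(0)}\Pi\Big(f,\frac{f-m_a}{\ell_a}\Big)df-\int_{\bar F(1)}^{F(1)}\Pi\Big(f,\frac{m_b-f}{\ell_b}\Big)df .
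\end{aligned}
\end{equation}
A boundary integral is omitted when the corresponding $\ell$ is zero. If $\bar A\bar B=0$, set $\cK=0$.

Let $\cM$ be the set of measurable profiles $m:[0,1]\to[-1,1]$ with the weak topology; the particle density is $(1-m)/2$. Define $s^L\in\cM$ by $s^L(x)=s_{\lceil Lx\rceil}$. By a solution of a differential equation we mean a function in $W^{2,\infty}$ that satisfies it almost everywhere. Our main result consists of the next two statements, valid under \eqref{scal}.

\medskip\noindent\textbf{Rate function.} \emph{For every $m\in\cM$, the equation
\begin{equation}\label{odem}
F''=k^2F+\big(F'^2-k^2F^2\big)\frac{m-F}{1-F^2}
\end{equation}
has exactly one solution with values in $(-1,1)$ that satisfies \eqref{bc}. In the stationary state, $s^L$ obeys a large deviation principle on $\cM$ with speed $L$ and convex rate function
\begin{equation}\label{I}
\boxed{\ I(m)=\int_0^1\Big[\frac{1+m}2\ln\frac{1+m}{1+F}+\frac{1-m}2\ln\frac{1-m}{1-F}\Big]dx+\cK[F].\ }
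\end{equation}}

\noindent\textbf{Free energy.} \emph{Let $h$ be bounded and measurable, and let $u=\tanh h$. The equation
\begin{equation}\label{odeu}
(1+uF)F''-uF'^2=k^2F
\end{equation}
has exactly one solution $F_u$ with values in $(-1,1)$ that satisfies \eqref{bc}, and
\begin{equation}\label{Lam}
\Lambda(h):=\lim_{L\to\infty}\frac1L\ln\Big\langle e^{L\int_0^1hs^L\,dx}\Big\rangle=\int_0^1\ln(\cosh h+F_u\sinh h)\,dx-\cK[F_u].
\end{equation}
The functional $\Lambda$ is real analytic on $L^\infty[0,1]$.}

\medskip
In particular, no bounded field induces a phase transition. The next three subsections prove these statements.

\subsection{The auxiliary profile}\label{s:aux}

Here $u$ is any real measurable function with $\|u\|_\infty\le1$. Equation \eqref{odeu} is equivalent to the system
\begin{equation}\label{AB}
\frac{dA}{dx}=-kA+\frac{2kuAB}{1+uF},\qquad \frac{dB}{dx}=kB-\frac{2kuAB}{1+uF},\qquad F=A+B .
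\end{equation}
The substitution $u=(m-F)/(1-mF)$ turns \eqref{odeu} into \eqref{odem}.

\paragraph{A priori bounds.}
Let $F$ solve \eqref{odeu} and \eqref{bc}, with $1+uF$ bounded below by a positive constant. Then $F''=PF'+QF$ with $P,Q$ bounded and $Q>0$. Suppose that $\max F>m_*$. By \eqref{bc}, the maximum is attained at an interior point, where $F'=0$. Near that point $e^{-\int P}F'$ is strictly increasing, which is a contradiction. The same argument applies to $-F$, so $|F|\le m_*$.

It follows that $|F''|\le C(1+F'^2)$, with $C$ independent of $u$. There is a point where $|F'|\le2$. On any interval where $F$ is monotone, $\ln(1+F'^2)$ varies by at most $2C\int|F'|\le4C$. Hence $F$ is bounded in $W^{2,\infty}$, uniformly in $u$.

\paragraph{Uniqueness.}
Put $F=\tanh\xi$. Equations \eqref{odeu} and \eqref{odem} become, respectively,
\begin{align}
\xi''&=\Big(F+\frac{u+F}{1+uF}\Big)\xi'^2+\frac{k^2F}{(1+uF)(1-F^2)},\label{xiu}\\
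\xi''&=(F+m)\,\xi'^2+\frac{k^2F(1-mF)}{(1-F^2)^2}.\label{xim}
\end{align}
Both right sides have a positive derivative in $F$. For \eqref{xiu}, this holds because $(u+F)/(1+uF)$ is non-decreasing and $F/(1+uF)$ is increasing and has the sign of $F$. For \eqref{xim}, it follows from
\[
1+3F^2-2mF(1+F^2)\ge(1-|F|)(1-|F|+2F^2)>0 .
\]
The conditions \eqref{bc} read
\[
\ell_a\xi'(0)=\frac{F(0)-m_a}{1-F(0)^2},\qquad \ell_b\xi'(1)=-\frac{F(1)-m_b}{1-F(1)^2},
\]
and both fractions also have a positive derivative in $F$. So the difference $y$ of two solutions $\xi$ satisfies
\begin{equation}\label{lin}
y''=Py'+Qy,\qquad \ell_ay'(0)=\kappa_ay(0),\qquad \ell_by'(1)=-\kappa_by(1),
\end{equation}
with $P,Q$ bounded and $Q,\kappa_a,\kappa_b>0$. Multiplying by $e^{-\int P}y$ and integrating gives $\int_0^1 e^{-\int P}(y'^2+Qy^2)\le0$. Thus $y=0$.

\paragraph{Existence and analyticity.}
The linearisation of \eqref{xiu} and its boundary conditions also has the form \eqref{lin}. It is injective, and hence invertible by the Fredholm alternative. By the analytic implicit function theorem, a solution persists when $(u,m_a,m_b)$ is perturbed, and depends analytically on these data.

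The set of $t\in[0,1]$ for which $F_{tu}$ exists is therefore open. It is closed by the a priori bounds, and it contains $0$, where $F_0=\bar F$. So $F_u$ exists.

For $m\in\cM$, the map $F\mapsto F_{(m-F)/(1-mF)}$ is continuous and compact from $\{F\in C[0,1]:|F|\le m_*\}$ into itself. By Schauder's theorem it has a fixed point, which solves \eqref{odem}.

\paragraph{First variation.}
Define
\[
\Psi(u)=\int_0^1\ln(1+uF_u)\,dx-\cK[F_u].
\]
We claim that $\Psi(0)=0$ and
\begin{equation}\label{dPsi}
\frac{\delta\Psi}{\delta u(x)}=\frac{F_u(x)}{1+u(x)F_u(x)} .
\end{equation}
If $\bar A\bar B=0$, then $\bar F$ solves \eqref{AB} for every $u$, and the claim is clear.

Suppose $\bar A\bar B\neq0$. By \eqref{AB}, each of $A,B$ vanishes either nowhere or identically. In the second case $F_u$ would solve the equation with $u=0$, so $F_u=\bar F$, which is excluded. By continuity in $u$, the pair $(A,B)$ stays in the open quadrant of $(\bar A,\bar B)$. This quadrant is convex, so all the integrals in \eqref{cK} are well defined.

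From \eqref{K} one finds $F\,\partial_FK=1-F'\Pi$. From \eqref{AB},
\[
(F\Pi)'=\frac1{2k}\big(\ln|B/A|\big)'=\frac1{1+uF}.
\]
Since $F$ has at most one zero, subtraction gives $\partial_FK-\Pi'=u/(1+uF)$ almost everywhere. This is the Euler--Lagrange equation of $\int\ln(1+uF)-\cK[F]$. The two boundary integrals in \eqref{cK} cancel the terms produced by the integration by parts. Only the explicit dependence on $u$ contributes to the variation, which proves \eqref{dPsi}.

Integrating \eqref{dPsi} along the segment from $0$ to $u$ shows that $\Psi$ is jointly analytic in $(u,m_a,m_b)$ for $\|u\|_\infty<1$ and $m_*<1$.

\subsection{Computation of the free energy}

Cut $[0,1]$ into $N$ equal blocks and let $u$ take the constant value $v_j$ on block $j$. Let $f_L(v)=L^{-1}\ln Z_L$, evaluated at $u_i=u(i/L)$. We first show that
\begin{equation}\label{conv}
f_L(v)\longrightarrow\Psi(u)\qquad\text{for all }v\in(-1,1)^N .
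\end{equation}

\paragraph{Step 1: a positive expansion.}
Assume for now that $(m_a,m_b)$ belongs to the open set $O$ defined by
\[
c,d>0,\qquad c+ade^{-k}>0,\qquad d+bce^{-k}>0 .
\]
This set is not empty, since it contains the points with $c=d>0$ small. Choose $\epsilon\in(0,1/2)$ such that $ce^{-kp}+ade^{-k(1-p)}$ and $de^{-kp}+bce^{-k(1-p)}$ are positive for $0\le p\le\epsilon$. Take $v\in(0,v_0)^N$, with $v_0$ small.

Expanding \eqref{mpa} and ordering the generators with \eqref{alg}, we get
\begin{equation}\label{sum}
Z_L=\sum_{\sigma\in\{1,2,3\}^L}\phi^{\,\mathrm{inv}(\sigma)}\ \Omega(p,q,r)\prod_{i:\,\sigma_i\ne2}u_i .
\end{equation}
Here $p,q,r$ count the letters $1,2,3$, and $\mathrm{inv}(\sigma)$ counts the pairs $i<j$ with $(\sigma_i,\sigma_j)=(2,1)$ or $(3,2)$.

The terms with $p+r>\epsilon L$ add up to $\sum_{|X|>\epsilon L}\langle\prod_{i\in X}u_is_i\rangle$. Its modulus is at most $2^Lv_0^{\epsilon L}$, which tends to zero if $2v_0^\epsilon<1$. For large $L$, the other terms are positive by \eqref{ratio}, and one of them equals $1$. The first group of terms can therefore be dropped.

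\paragraph{Step 2: Laplace's method.}
From now on $p,q,r$ denote the fractions of the three letters. By \eqref{ratio}, $L^{-1}\ln\Omega$ converges uniformly on $p+r\le\epsilon$ to the smooth function $w(p,r)$ with $w(0,0)=0$ and
\begin{equation}\label{w}
e^{\partial_pw}=\frac{ce^{-kp}+ade^{-k(1-p)}}{1-abe^{-2kq}},\qquad
e^{\partial_rw}=\frac{de^{-kr}+bce^{-k(1-r)}}{1-abe^{-2kq}},\qquad q=1-p-r .
\end{equation}
Let $t(x)=(t_1,t_2,t_3)(x)$ be the local frequencies of the letters, so that $p=\int t_1$ and $r=\int t_3$. The number of words near a given $t$ is governed by its entropy (Stirling's formula). On the exponential scale, the weight in \eqref{sum} is a weakly continuous function of $t$. The relevant functional is thus
\begin{align*}
J(t)={}&\int_0^1\Big[-\sum_jt_j\ln t_j+(t_1+t_3)\ln u\Big]dx+w(p,r)\\
&-k\iint_{x<y}\big[t_2(x)t_1(y)+t_3(x)t_2(y)\big]dx\,dy .
\end{align*}
It is weakly upper semicontinuous, so it has a maximum $\psi(v)$ on the compact set $p+r\le\epsilon$.

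We have $J=0$ at $t_2\equiv1$. On $p+r=\epsilon$ we have $J\le\ln3+\epsilon\ln v_0+\max w$, which is negative for small $v_0$. Hence every maximiser satisfies $p+r<\epsilon$, and Varadhan's lemma gives $f_L(v)\to\psi(v)$.

\paragraph{Step 3: the maximiser.}
The entropy is concave, and the other terms of $J$ have bounded functional derivatives. A maximiser therefore also maximises the entropy plus the linearisation of these terms, so it has the Gibbs form
\[
(t_1,t_2,t_3)=\frac{(uA,\ 1,\ uB)}{1+u(A+B)} ,
\]
where
\begin{align*}
\ln A(x)&=\partial_pw-k\int_0^xt_2+k\int_x^1t_1+k\int_0^xt_3,\\
\ln B(x)&=\partial_rw-k\int_x^1t_2+k\int_x^1t_1+k\int_0^xt_3 .
\end{align*}
Differentiating gives $(\ln A)'=-k(1-2t_3)$ and $(\ln B)'=k(1-2t_1)$, which is the system \eqref{AB}. At $x=0$, \eqref{w} yields
\[
A(0)=\frac{c+ade^{-k(1-2p)}}{1-abe^{-2kq}},\qquad B(0)=\frac{de^{-k(1-2p)}+bce^{-2kq}}{1-abe^{-2kq}} .
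\]
Thus $A(0)-aB(0)=c$, and in the same way $B(1)-bA(1)=d$. Since $u(A+B)>0$, the a priori bound of section \ref{s:aux} applies, and uniqueness gives $A+B=F_u$.

As a supremum of affine functions, $\psi$ is convex in the variables $\ln v_j$. The integrals of $t_1+t_3=uF_u/(1+uF_u)$ over the blocks form a subgradient. By \eqref{dPsi}, this subgradient is the gradient of $\Psi$ in the same variables, and it is continuous. Hence $\psi-\Psi$ is constant. Both functions tend to $0$ as $v\to0$, the first by \eqref{bound}. So $\psi=\Psi$ on $(0,v_0)^N$.

\paragraph{Step 4: analytic continuation.}
By \eqref{LY} and \eqref{bound}, the functions $f_L$ are holomorphic and locally uniformly bounded on $\DD^N$. For $(m_a,m_b)\in O$ they converge on $(0,v_0)^N$, so by Vitali's theorem they converge on $\DD^N$. The limit agrees with the analytic function $\Psi$ on $(-1,1)^N$. In particular, every Taylor coefficient of $f_L$ at $v=0$ converges to that of $\Psi$.

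Now vary $(m_a,m_b)$ at fixed $\lambda,\tau_a,\tau_b$. By \eqref{param} and \eqref{word}, a Taylor coefficient of order $n$ of $f_L$ is a homogeneous polynomial of degree $n$ in $(m_a,m_b)$. Polynomials of bounded degree that converge on an open set converge everywhere to a polynomial. The corresponding coefficient of $\Psi$ is analytic on $(-1,1)^2$ and equals this polynomial on $O$, hence on all of $(-1,1)^2$.

So the Taylor coefficients converge for all $(m_a,m_b)$. By \eqref{bound}, $f_L$ then converges on $\DD^N$ to a holomorphic function with the same Taylor series as $\Psi$. This proves \eqref{conv}.

\paragraph{Proof of formula \eqref{Lam}.}
We have $e^{hs}=\cosh h\,(1+s\tanh h)$, and the right side of \eqref{Lam} equals $\int\ln\cosh h+\Psi(\tanh h)$. Thus \eqref{conv} gives \eqref{Lam} for step functions; the sites that straddle two blocks contribute $O(1/L)$. By \eqref{dPsi}, the functional derivative of the right side is
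\begin{equation}\label{dLam}
\frac{\delta\Lambda}{\delta h}=\frac{u+F_u}{1+uF_u}\in[-1,1].
\end{equation}
The right side and the finite-$L$ expression are therefore both $1$-Lipschitz for the $L^1$ norm of $h$. The formula extends to all bounded $h$ by density. Analyticity follows from that of $\Psi$. \hfill$\square$

\subsection{Computation of the rate function}

\paragraph{Proof of formula \eqref{I}.}
We use the following form of the G\"artner--Ellis theorem \cite[Corollary 4.6.14]{DZ}. Consider an exponentially tight family of measures on a locally convex Hausdorff space. If its limiting logarithmic generating function is finite and Gateaux differentiable, then the family obeys a large deviation principle, with the Legendre transform as rate function.

Take the space $L^\infty[0,1]$, with the weak topology defined by bounded test functions. The set $\cM$ is compact and $\Lambda$ is differentiable. The principle therefore holds with $I(m)=\sup_h\{\int hm-\Lambda(h)\}$.

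Suppose first that $\|m\|_\infty<1$. Let $F$ solve \eqref{odem}, and put $u=(m-F)/(1-mF)$ and $h=\artanh u$. Then $h$ is bounded, $F=F_u$, and \eqref{dLam} equals $m$. As $\Lambda$ is convex, the supremum is attained at this $h$. Now
\begin{gather*}
hm-\ln\cosh h=\tfrac{1+m}2\ln(1+u)+\tfrac{1-m}2\ln(1-u),\\
1\pm u=\frac{(1\pm m)(1\mp F)}{1-mF},\qquad 1+uF=\frac{1-F^2}{1-mF}.
\end{gather*}
Inserting these identities in $\int hm-\Lambda(h)$ gives \eqref{I}.

If $\|m\|_\infty=1$, convexity and lower semicontinuity give $I(m)=\lim_{t\uparrow1}I(tm)$. By the a priori bounds and uniqueness, the solution of \eqref{odem} for $tm$ converges in $C^1$ to the solution for $m$. So \eqref{I} passes to the limit. \hfill$\square$

\subsection{Cumulants and comparison with the SSEP}

By \eqref{bound}, the finite-$L$ expression in \eqref{Lam}, evaluated at $zh$, is holomorphic and uniformly bounded for small complex $z$. By Vitali's theorem its derivatives converge. Hence, \emph{for every $n$, the $n$-th cumulant of $L\int hs^L$, divided by $L$, tends to $\frac{d^n}{dz^n}\Lambda(zh)|_{z=0}$.}

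These limits are obtained from \eqref{dPsi} by iterating
\[
F(x)=\bar F(x)+\int_0^1\mathcal G(x,y)\,\frac{u\,(k^2F^2-F'^2)}{1+uF}(y)\,dy ,
\]
where $\mathcal G$ is the Green function of $k^2-\partial_x^2$ with the homogeneous form of \eqref{bc}. The first iteration shows that the non-local part of the covariance of the spins is $4k^2\bar A\bar B\,\mathcal G(x,y)/L$. For $\ell_a=\ell_b=0$ and $x<y$,
\[
\mathcal G(x,y)=\frac{\sinh kx\,\sinh k(1-y)}{k\sinh k},
\]
and $\bar A\bar B=q_1q_2/\sinh^2k$ in the notation of \cite{CRRV}. This is the two-point function found there. Formula \eqref{I} thus covers both the regime of positive correlations, $\bar A\bar B>0$, and that of negative correlations, $\bar A\bar B<0$. Only the latter exists for the SSEP.

\medskip\noindent\textsl{Remark:} Take $\ell_a=\ell_b=0$ and $m_a\ne m_b$, and let $k\to0$ in the formulas. Then $K(F,F')-K(\bar F,\bar F')$ tends to $\ln\big(F'/(m_b-m_a)\big)$, and \eqref{odem} becomes $m=F+(1-F^2)F''/F'^2$. This is the result of \cite{DLS} in spin variables.

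\section{Comparison with macroscopic fluctuation theory}\label{s:mft}

The proof above makes no use of the dynamical large deviations of \cite{BL}, so these provide an independent check. For $\ell_a=\ell_b=0$, the Hamiltonian of the theory in spin variables is
\[
\mathcal H(m,h)=\int_0^1\Big\{(1-m^2)h'^2-m'h'+\frac{k^2}{16}\big[(1+m)^2(e^{-4h}-1)+(1-m)^2(e^{4h}-1)\big]\Big\}dx .
\]
Let $m$ be smooth, with $|m|<1$, $m(0)=m_a$ and $m(1)=m_b$. Then $h=\delta I/\delta m=\artanh m-\xi$, where $F=\tanh\xi$ solves \eqref{odem}. Substituting $m=\tanh(\xi+h)$ gives
\[
\mathcal H=-\int_0^1(1-m^2)\Big[h'\xi'+\frac{k^2}4\sinh2\xi\,\sinh2h\Big]dx .
\]
Since $m=F$ at both ends, an integration by parts and \eqref{xim} yield
\[
\int_0^1(1-m^2)h'\xi'=-\int_0^1(m-F)\big[\xi''-(m+F)\xi'^2\big]=-k^2\int_0^1\frac{F(m-F)(1-mF)}{(1-F^2)^2}.
\]
On the other hand, $\tanh h=(m-F)/(1-mF)$ gives
\[
\frac{k^2}4(1-m^2)\sinh2\xi\,\sinh2h=k^2\,\frac{F(m-F)(1-mF)}{(1-F^2)^2}.
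\]
The two terms cancel. Thus \eqref{I} solves the Hamilton--Jacobi equation $\mathcal H(m,\delta I/\delta m)=0$.

\section{Spectral gap of the Markov matrix}\label{s:gap}

On the basis of diagonalisations up to ten sites, it was assumed in \cite{CRRV} that the gap either equals $\tau_a+\tau_b$ or comes from a Bethe state with a single root. We now prove this. For the XXZ ferromagnet with opposite boundary fields, the gap was computed in \cite{KN} using a quantum group symmetry, which is absent here.

Let $\Delta=1+\lambda^2$. Let $E_1$ be the lowest eigenvalue of the $L\times L$ tridiagonal one-magnon matrix $H_1$, with diagonal $(\Delta+\tau_a,2\Delta,\dots,2\Delta,\Delta+\tau_b)$ and off-diagonal entries $\lambda^2-1$. \emph{For every $L\ge2$ and all rates, the spectral gap is}
\begin{equation}\label{gap}
\min\,(E_1,\ \tau_a+\tau_b).
\end{equation}
\emph{For $\lambda\neq1$, it equals $\tau_a+\tau_b$ if and only if $a,b>0$ and $ab\ge\phi^2$.} The crossover curve drawn in \cite{CRRV} for large systems is therefore exact at every size.

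\paragraph{Proof of formula \eqref{gap}.}
The generator of a bond annihilates $1$ and $s_is_{i+1}$. It maps $s_i$ to $-\Delta s_i+(1-\lambda^2)s_{i+1}$, and symmetrically for $s_{i+1}$. The left reservoir maps $s_1$ to $-\tau_a(s_1-m_a)$, and similarly on the right. The generator is thus block triangular in the basis $\prod_{i\in X}s_i$, ordered by $n=|X|$.

Its diagonal blocks are $-H_n$, with $H_n$ symmetric. The diagonal entry of $H_n$ at $X$ is $\Delta$ times the number of bonds with exactly one end in $X$, plus $\tau_a\mathbf 1_{1\in X}+\tau_b\mathbf 1_{L\in X}$. The off-diagonal entries equal $\lambda^2-1$ and correspond to moving an element of $X$ to a vacant neighbour. We have $H_0=0$ and $H_L=\tau_a+\tau_b$. Both numbers in \eqref{gap} are therefore relaxation rates, and it remains to bound $H_n$ from below for $n\ge1$.

By continuity we may take $\lambda\ne1$. After conjugating by $(-1)^{\sum_{x\in X}x}$ if necessary, the off-diagonal entries are $-\kappa$, with $\kappa=|1-\lambda^2|$. Let $f>0$ be the Perron eigenvector of $H_1$. Its eigenvalue $E_1$ is positive, by diagonal dominance. Define $\mu_1=\tau_a$, $\nu_L=\tau_b$, and
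\[
\mu_x=\Delta-\kappa\frac{f(x-1)}{f(x)}\quad(x>1),\qquad \nu_x=\Delta-\kappa\frac{f(x+1)}{f(x)}\quad(x<L).
\]
The eigenvalue equation reads $\mu_x+\nu_x=E_1$. For $x<L$ we also have $\nu_x<\Delta$ and $(\Delta-\nu_x)(\Delta-\mu_{x+1})=\kappa^2$. Hence
\[
\nu_{x+1}=E_1-\Delta+\frac{\kappa^2}{\Delta-\nu_x}.
\]
This map is strictly increasing on $(-\infty,\Delta)$. So $\nu_1,\dots,\nu_L$ is either non-increasing or strictly increasing.

Take the test function $g(X)=\prod_{x\in X}f(x)$ and split $X$ into maximal intervals $[x,y]$. Then
\[
\frac{(H_ng)(X)}{g(X)}=\sum_{[x,y]}(\mu_x+\nu_y)=\sum_{[x,y]}(E_1+\nu_y-\nu_x).
\]
If $\nu$ is increasing, each term is at least $E_1$. If $\nu$ is non-increasing, each term is at least $E_1+\nu_L-\nu_1=\tau_a+\tau_b$. Since $g>0$ and the off-diagonal entries of $H_n$ are non-positive, the lowest eigenvalue of $H_n$ is at least $\min_X(H_ng)(X)/g(X)$. This proves \eqref{gap}.

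Finally, $\tau_a+\tau_b\le E_1$ exactly when $\nu$ is non-increasing. In that case $\tau_a\le\mu_2$ and $\tau_b\le\nu_1$, so
\[
\tau_a,\tau_b<\Delta\qquad\text{and}\qquad(\Delta-\tau_a)(\Delta-\tau_b)\ge\kappa^2 .
\]
In the other case $\tau_a>\mu_2$ and $\tau_b>\nu_1$, and these conditions cannot all hold. By \eqref{param}, they are equivalent to $a,b>0$ and $ab\ge\phi^2$. \hfill$\square$

\section{Conclusion}\label{s:concl}

At finite size, the stationary state of the DiSSEP is described at all orders by the product formula \eqref{prod}, and its generating function has no zero in the unit polydisc. In the weak dissipation limit, its large deviations are given by \eqref{I} and \eqref{Lam}. These formulas also yield the limits of all the density cumulants. The relaxation rate is given at every size by \eqref{gap}.

Two questions are left open. We have not treated the cumulants of the lattice current beyond the variance computed in \cite{CRRV}. Also, the proof of \eqref{LY} uses only the form of the moves, so it holds on any finite graph, whereas the identification of the limit relies on the one-dimensional matrix product form. It would be interesting to know what replaces \eqref{odeu} in higher dimension.

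\end{document}
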